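\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}

\title{Unirationality of moduli of log Calabi--Yau threefolds: conic bundles and quartics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{{\mathbb A}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\oQ}{\overline{\mathbb Q}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
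\newcommand{\inv}{^{-1}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\ddiv}{\operatorname{div}}

\begin{document}
\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

We prove that the moduli spaces of polarized log Calabi--Yau threefolds
with maximal boundary are unirational for two classes of threefolds. In
general these threefolds carry no group action and are not even rational.

In the presence of a large group, compact moduli spaces of pairs are
combinatorial objects. For toric pairs their normalized components are the
toric varieties of secondary polytopes \cite{GKZ,Ale}. Alexeev and Brion
\cite[\S4.5]{AB} obtained a similar description for conjugation--invariant
reductive pairs. They also showed \cite[\S5]{AB} that reductive varieties
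have log canonical anticanonical boundaries.

Hacking, Keel and Yu expect the boundary, rather than the group, to be
responsible for such a structure. They consider triples $(X,E,\Theta)$,
where $X$ is smooth and projective, $E$ is an anticanonical divisor with
simple normal crossings and a $0$--stratum, and $\Theta$ is an ample divisor
containing no $0$--stratum. They conjecture that every connected component
$Q$ of the moduli space of triples is unirational
\cite[Conj.~1.1]{HKY} and, more strongly, that its stable pair
compactification has a finite toric cover \cite[Conj.~1.2]{HKY}. They
proved this for certain del Pezzo surfaces, and Alexeev, Arg\"uz and
Bousseau \cite{AAB} proved it for all surfaces. The latter proof starts from
the existence of a toric model for each surface pair \cite{GHK1}. In
dimension three, toric models exist for pairs on $\bP^3$ \cite{Duc}, but not
in general: Kaloghiros \cite{Kal} gave examples on smooth quartic
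threefolds.

We prove the unirationality conjecture for \emph{all threefold pairs with a
conic bundle structure}, and for \emph{all pairs on threefolds birational to
a smooth quartic} (Theorem~\ref{thm:main}). The first class contains every
threefold pair with a toric model, and accounts for one of the three possible
outcomes of the Minimal Model Program. No condition is imposed on the
discriminant, the polarization, or the smooth birational model. We do not
settle the conjecture for del Pezzo fibrations and Fano threefolds in
general, nor in higher dimension, and we do not construct the toric cover.

Unirationality alone does not behave well under a change of model. To blow up
a curve in the boundary, one must restrict to the locus where this curve
deforms, and then pass to a cover. For this reason we work with families
whose boundary is pulled back from an algebraic torus. The loci and covers in
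question then come from subtori and isogenies.

The paper is organized as follows. Section~\ref{sec:def} introduces these
families, which we call parametrizations. In Section~\ref{sec:bir} we show
that it is enough to parametrize one model in each crepant birational class
(Theorem~\ref{thm:dominate}). Section~\ref{sec:conic} describes a conic bundle
by a surface with an involution, together with a section whose restriction to
the branch curve is a square. This is a system of quadratic equations. In
Section~\ref{sec:structure} the log Minimal Model Program for surfaces reduces
it to linear equations and at most one quadric over a function field, of rank
at most four. Section~\ref{sec:quartic} treats quartics.

\section{Main definitions}\label{sec:def}

We work over $\bC$, except that our families are defined over $\oQ$. A
\emph{Calabi--Yau pair} is a projective log canonical pair $(X,E)$ with $E$
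reduced and $K_X+E\sim0$. It has a volume form $\Omega$ with divisor $-E$. A
birational map is \emph{crepant} if it preserves $\Omega$ up to a scalar. The
pair is \emph{maximal} if a dlt model has a $0$--stratum. In that case every
stratum contains a $0$--stratum \cite[Thm.~4.40]{Kol13}, and the dlt model is
rationally connected \cite[Prop.~19]{KX}. A maximal pair on a smooth surface
is a \emph{Looijenga pair}; its boundary is a cycle of rational curves.

Let $(X,E,\Theta)$ be a triple as in the Introduction. Deformations of $(X,E)$
are unobstructed \cite{KKP}. Moreover $H^2(X,\cO_X)=0$, and
$H^i(X,\Theta)=H^i(X,K_X+E+\Theta)=0$ for $i>0$. So the moduli stack is
smooth, and each connected component $Q$ is irreducible.

\begin{definition}
A \emph{conic bundle structure} on a threefold pair $(X,E)$ is a subfield
$K\subset\bC(X)$ of transcendence degree two over $\bC$, such that $\bC(X)$ is
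the function field of a smooth conic over $K$ on which $\Omega$ has no zeros.
\end{definition}

Such a structure exists if the pair has a toric model, or if some run of the
Minimal Model Program for $X$ ends with a conic bundle.

\begin{theorem}\label{thm:main}
Let $Q$ be a connected component of the moduli space of three--dimensional
triples. Consider the triples in $Q$ such that
\begin{enumerate}
\item $(X,E)$ has a conic bundle structure, or
\item $X$ is birational to a smooth quartic threefold.
\end{enumerate}
If they are not contained in a countable union of proper closed subsets of
$Q$, then $Q$ is unirational.
\end{theorem}

This follows from Corollary~\ref{cor:moduli} and
Theorems~\ref{thm:conic} and \ref{thm:quartic}.

\begin{definition}
A \emph{good pair} is a maximal threefold pair $(W,\Delta)$ such that $W$ is
$\bQ$--factorial, terminal, and smooth along $\Delta$, and $\Delta$ has simple
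normal crossings.
\end{definition}

Let $T$ be a torus over $\oQ$. We call $t\in T(\bC)$ \emph{free} if no
nonconstant unit of $\oQ[T]$ takes an algebraic value at $t$. In particular, a
unit which equals $1$ at a free point equals $1$ identically. The \emph{hull}
of a point of $T(\bC)$ is the smallest translate of a subtorus which is defined
over $\oQ$ and contains it. The hull is isomorphic to a torus, and the point is
free in it.

\begin{definition}
A \emph{parametrization} of a good pair $(W,\Delta)$ consists of the following
data over $\oQ$:
\begin{enumerate}
\item a torus $T$ and a family $\cD\to T$ of simple normal crossing surfaces,
whose strata are smooth and projective over $T$;
\item a smooth morphism $P\to T$ from an irreducible variety, whose generic
fiber is unirational over $\oQ(T)$;
\item a flat projective family $\cW\to P$ which contains $\cD\times_TP$ as a
relative Cartier divisor and is smooth along it;
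\end{enumerate}
together with a point $p_0\in P(\bC)$ with fiber $(W,\Delta)$. We require that
the image $t_0\in T(\bC)$ of $p_0$ be free, and that line bundles on $\cW$ span
$\Pic(W)_\bQ$.
\end{definition}

We may shrink $P$ around $p_0$, but $\cD$ must be defined over the whole torus.
We may also pull back along a surjection of tori $T'\to T$ which takes a free
point to $t_0$. After an isogeny, the strata of $\cD$ have connected fibers,
and every line bundle on a component of $\Delta$ extends to the corresponding
component of $\cD$. Indeed, the monodromy on its Picard group preserves an
ample class, so it is finite, and the triple points provide sections.

\section{Change of birational model}\label{sec:bir}

\subsection{Elementary operations}

\begin{lemma}\label{lem:curve}
Consider a family of Looijenga pairs over a torus $T$, with fiber
$(G,\partial G)$ at a free point $t_0$, to which all line bundles on $G$
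extend. Every irreducible curve $C\subset G$ disjoint from $\partial G$ moves
in a family of curves disjoint from the boundary, whose base is an affine
bundle over a neighborhood of $t_0$.
\end{lemma}

\begin{proof}
Extend $\cO(C)$ to the family. Its restriction to the boundary has multidegree
zero, so it defines a map $T\to\Pic^0(\partial G)=\bG_m$. This unit equals $1$
at $t_0$, hence the restriction is trivial. We have
$H^i(G,C-\partial G)=H^i(G,K_G+C)=0$ for $i>0$, since $C$ is reduced and
connected. So the sections which restrict to a given trivialization form an
affine bundle near $t_0$.
\end{proof}

\begin{lemma}\label{lem:contract}
Let $(W,\Delta)$ be parametrized, and let $\mu:W\to\bar W$ be a birational
morphism to a projective variety with rational singularities. After shrinking
$P$, it extends to a morphism $\cW\to\bar\cW$ of flat projective families, and
line bundles on $\bar\cW$ span $\Pic(\bar W)_\bQ$.
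\end{lemma}

\begin{proof}
Let $A$ be a sufficiently divisible multiple of an ample class on $\bar W$.
Then $\mu^*A$ extends to $\cW$, and its positive powers have no higher
cohomology on $W$. Take the relative $\Proj$ of the section algebra. By the
rigidity lemma, the result is independent of $A$ near $p_0$.
\end{proof}

We will use the following observation twice.

\begin{remark}\label{rem:intrinsic}
Let $\Delta$ be a reduced divisor in a smooth variety, of multiplicity at least
two along a smooth subvariety $\Sigma$. Then $I_\Sigma/I_\Sigma^2$ can be
computed in $\Delta$. The reduced preimage of $\Delta$ in the blowup of
$\Sigma$ is the union of $\operatorname{Bl}_\Sigma\Delta$ and the projectivized
normal bundle, glued along the projectivized normal cone. So it depends only on
$(\Delta,\Sigma)$. The same holds in families.
\end{remark}

\begin{lemma}\label{lem:operations}
Each of the following crepant operations takes a parametrized good pair to a
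parametrized good pair:
\begin{enumerate}
\item blowing up a triple point or a double curve;
\item blowing up a double curve $C$, and then the fibers over finitely many
points of $C$ other than the triple points;
\item blowing up an irreducible curve in $\Delta$ disjoint from the double
curves;
\item flopping an extremal ray whose curves are disjoint from $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Blow up the stratum in $\cW$. By Remark~\ref{rem:intrinsic}, the new
boundary is pulled back from $T$.

(2) We treat the fibers one at a time. The open stratum of $\cD$ corresponding
to $C$ is a $\bG_m$--torsor over $T$, hence is isomorphic to $T\times\bG_m$.
Replace $T$ by the hull of the given point; this hull surjects onto $T$ because
$t_0$ is free. The point now extends to a section, and we blow up the fibers
over it. The effect on $\cD$ is to blow up a section in each of two components.

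(3) By Lemma~\ref{lem:curve}, the curve extends to a flat family after $P$ is
replaced by an affine bundle over an open subset. Blow up this family. The
boundary does not change. If the curve is $\{z=f(x,y)=0\}$ and
$\Delta=\{z=0\}$, the new singular points have the form $zv=f(x,y)$. They are
terminal and lie off the boundary. The exceptional divisor is irreducible and
Cartier, so $\bQ$--factoriality is preserved.

(4) The contraction $\mu$ extends by Lemma~\ref{lem:contract}. A terminal
threefold flop extends to any deformation, compatibly with base change
\cite[Thm.~11.10]{KM}. The flopped family is
$\Proj\bigoplus_m\mu_*\cH^m$, where $\cH$ is a line bundle on $\cW$ negative on
the ray. So it is projective and defined over $\oQ$ near $p_0$. The transform
of $\cH$ and the line bundles on $\bar\cW$ span the rational Picard group of
the flop.
\end{proof}

\subsection{Dominating a given model}

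The next statement is related to the factorization of crepant maps in
\cite{CK}. We need a factorization whose steps deform.

\begin{theorem}\label{thm:dominate}
Let $(X,E)$ be a Calabi--Yau pair with $X$ smooth, crepant birational to a
parametrized good pair. Then there is a parametrized good pair $(W,\Delta)$
with a crepant birational morphism $W\to X$.
\end{theorem}

\begin{proof}
Start with the given pair $(W,\Delta)$. Let $|H|$ denote the transform of a
very ample linear system on $X$, and $\mathfrak b$ its base ideal. We first
apply operations (1)--(3) of Lemma~\ref{lem:operations}.

By \cite{Kol19}, a sequence of blowups of strata ensures that the base locus
contains no stratum. Next, let $x$ be a base point on a double curve $C$, and
let $m(x)$ be the order of $\mathfrak b\cO_C$ at $x$. Apply operation (2) to
all base points on $C$. The fiber over $x$ is a base curve, so $x$ is replaced
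by at most two base points on double curves, both of smaller order. Thus
$\sum3^{m(x)}$ decreases, and eventually the base locus misses the double
curves. Finally, if a component $G$ of $\Delta$ contains a base curve, apply
operation (3) to it. This decreases the divisorial part of
$\mathfrak b\cO_G$. So we may also assume that $\Delta$ contains no base curve.

Let $v$ be an exceptional divisor over $W$ of log discrepancy at most $1$ with
respect to $(W,\Delta)$. As $W$ is terminal, and smooth along $\Delta$, the
center of $v$ is a curve in $\Delta$ or a point on a double curve. Therefore:
\begin{itemize}
\item[$(*)$] the center of such a divisor is not contained in the base locus.
\end{itemize}

Run the Minimal Model Program for $K_W+\Delta+\varepsilon H\equiv\varepsilon H$,
where $H$ is general and $0<\varepsilon\ll1$. A curve $C$ in a negative extremal
ray is a base curve. So the contraction is small and $\Delta\cdot C\ge0$.
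Suppose that $\Delta\cdot C>0$. Then the step is a terminal flip, and the
flipped curves lie in the boundary. The blowup of the generic point of one of
them has log discrepancy at most $1$, and its center on $W$ lies in the base
locus. This contradicts $(*)$. Hence every step is a flop disjoint from
$\Delta$, and preserves both $(*)$ and the parametrization.

We may thus assume that $H$ is nef. Every prime divisor of $X$ appears on $W$,
since otherwise it would violate $(*)$. By the negativity lemma, $H$ and the
very ample divisor on $X$ have the same pullback to a common resolution. So
$W\to X$ is a morphism.
\end{proof}

\begin{corollary}\label{cor:moduli}
Suppose that the triples in $Q$ for which $(X,E)$ is crepant birational to a
parametrized good pair are not contained in a countable union of proper closed
subsets. Then $Q$ is unirational.
\end{corollary}

\begin{proof}
For such a triple, Theorem~\ref{thm:dominate} and Lemma~\ref{lem:contract} give
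a smooth projective family $\cX\to P$ over a unirational $\oQ$--variety, with
fiber $X$ at $p_0$. The images of the noncontracted boundary components deform
the components of $E$. So near $p_0$ we have a family of simple normal crossing
pairs.

The local system of Picard groups is torsion free and is spanned over $\bQ$ by
global classes, so it is constant. The family has a section, given by a triple
point. Hence $\cO(\Theta)$ extends to $\cX_\bC$. Its sections form a vector
bundle near $p_0$. An open subset of this bundle maps to $Q$, and the image
contains the given triple.

There are only countably many families over $\oQ$, and countably many
polarizations on each. So one of these maps is dominant.
\end{proof}

\section{Conic bundles}\label{sec:conic}

This section and the next prove the following

\begin{theorem}\label{thm:conic}
A maximal threefold pair with a conic bundle structure is crepant birational to
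a parametrized good pair.
\end{theorem}

If some conic bundle structure has a rational section, we choose that one.

\subsection{The base}

On the conic, $\Omega$ has two simple poles. They define a quadratic \'etale
$K$--algebra $K'$, with involution $\iota$. Their complement is a torsor under
the norm one torus, so it has an equation $\Nm(u)=F$ with $F\in K^*$. Then
$\Omega=\omega\wedge du/u$, where $\omega$ is a $2$--form of $K'$ and
$\iota^*\omega=-\omega$. By adjunction on a dlt model, $\omega$ is the volume
form of a Looijenga pair (of two, if $K'$ is split).

After blowing up nodes of the boundary, any Looijenga pair is obtained from a
toric pair by blowing up smooth points of the boundary
\cite[Prop.~1.3]{GHK1}. If $K'=K\times K$, our threefold is crepant birational
to the product of a Looijenga pair and $(\bP^1,0+\infty)$. Moving the tuple of
centers in its hull gives a parametrization with $P=T$. From now on $K'$ is a
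field.

Take a smooth $\iota$--equivariant model of $K'$ dominating a Looijenga pair,
and write $\ddiv\omega=A-D'$ as zeros minus poles. The divisor $A$ has negative
definite support. If $A\ne0$, a component $C$ with $A\cdot C<0$ is a
$(-1)$--curve, and $\iota C$ is equal to $C$ or disjoint from it. Contracting
such orbits, we reach a Looijenga pair $(S',D')$ on which $\iota$ is regular.

As $\iota^*\omega=-\omega$, the involution reverses the orientation of the
cycle $D'$ and has no isolated fixed points outside $D'$. We blow up nodes
equivariantly, so that none is fixed and $D'$ has at least four components. We
then blow up the isolated fixed points. Now
$$\pi:S'\to S=S'/\iota$$
is a double cover of smooth surfaces, with smooth branch curve $B$. (Compare the
involution pairs of \cite{AT}.) The curve $D=\pi(D')$ is a chain, and
$B\sim-2(K_S+D)$. Each end component of $D$ meets $B$ transversally in two
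points. The other components miss $B$. We identify $B$ with the ramification
curve.

Let $Z$ be the ramification divisor of the Brauer class $\alpha=(K'/K,F)$.
Write
$$Z=Z^\circ+B_0+D_0,\qquad B=B_0+B_1,$$
where $B_0$ and $D_0$ consist of the components lying in $B$ and $D$. No
component of $Z$ splits in $S'$. In particular, $D_0$ consists of end
components.

\begin{lemma}\label{lem:Z}
We may assume that $Z^\circ\cap D=\emptyset$. If $\alpha\ne0$, then $Z\ne0$,
the divisor $(K_S+Z)|_Z$ is nef, and $|K_S+Z|\ne\emptyset$.
\end{lemma}

\begin{proof}
Given $x\in Z^\circ\cap D$, blow up its preimage in $S'$. If $x\in B$, blow up
also the isolated fixed point that appears. Near the new boundary, the effect on
$S$ is the blowup of $x$. A new curve meeting the boundary either splits or lies
in the branch curve. So $Z^\circ\cdot D$ decreases.

Since $S$ is rational, $\alpha\neq0$ implies $Z\ne0$. On a smooth rational
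component of $Z$, the residue of $\alpha$ is a double cover with at least two
branch points. By reciprocity \cite{AM}, these lie on other components of $Z$.
Hence $\omega_Z$ is nef, and $h^0(K_S+Z)=h^0(\omega_Z)>0$.
\end{proof}

\subsection{Construction of a good pair}

Choose a divisor $G$ on $S'$ with $\ddiv F+\pi_*G=Z$, and put $L=\cO(G)$. Then
$F$ is a section of $\Nm L$ with divisor $Z$. Since $\alpha$ is unramified
along $B_1$, there is a section $h$, zero on $B_0$, such that
$$h\in H^0(B,L|_B),\qquad F|_B=h^2.$$
If $\alpha=0$, we take $L=\cO$ and $F=h=1$. Consider the rank three bundle
$$\cE=\{(u,c)\in\pi_*L\oplus\cO_S \mid u|_B=ch\}.$$
The quadratic form $\Nm(u)-c^2F$ on $\cE$ takes values in $\Nm L(-B)$. It
defines a conic bundle $\psi:W_0\to S$ in the bundle of lines in $\cE$.

Locally, let $S'=\{y^2=g\}$, lift $h$ to $S$, and write $F=h^2-gf$ and
$u=ch+gb+ya$. Then $W_0$ has the equation
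\begin{equation}\label{eq:conic}
a^2=gb^2+2hbc+fc^2 .
\end{equation}
The divisor $\{c=0\}$ is $S'$. On the chart $c=1$ we have $du/u=y\,db/a$ along
the fibers, and $y\omega$ generates $K_S+D$. Therefore
$\ddiv\Omega=-S'-\psi^*D$.

Let $\Sigma$ be the section $\{u=0\}$ over $D_0$, and let $W\to W_0$ be its
blowup. Let $\Delta$ be the reduced preimage of $S'+\psi^*D$.

\begin{lemma}
The pair $(W,\Delta)$ is good. The space $\Pic(W)_\bQ$ is spanned by $\Pic S$,
the divisor $S'$ and the exceptional divisors.
\end{lemma}

\begin{proof}
The discriminant $Z$ of \eqref{eq:conic} is reduced, and $g$ is a local
coordinate along $B$. So the singularities of $W_0$ are isolated double points,
and they lie off the smooth Cartier divisor $S'$. If the quadratic part has rank
at least two, the point has type $cA$. Otherwise, after translating $b$, the
cubic part contains $gb^2$ but not $b^3$. It is then not a cube, and the type is
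$cD$. So $W_0$ is terminal.

All residues of $\alpha$ along $Z$ are nontrivial, so the preimage of each prime
divisor of $S$ is irreducible. This gives $\bQ$--factoriality and the statement
on $\Pic(W)_\bQ$.

Over $D\setminus Z$ the conics are smooth and the boundary has normal crossings.
At a point of $B_0\cap D$ outside $D_0$, we may take $h=0$ and $f$ a unit, with
the same conclusion for the boundary. If a component $\{x=0\}$ of $D$ lies in
$D_0$, both of its branch points lie on $B_0$, because $F|_{B_1}$ is a square.
Along this component the local equation is $a^2=gb^2+xc^2$. Hence $W_0$ is smooth
there, and the boundary has normal crossings away from $\Sigma=\{a=b=0\}$. It
has multiplicity two along $\Sigma$, so the blowup is crepant. In the two charts
of the blowup, $x$ becomes $b^2(a_1^2-g)$ and $a^2(1-gb_1^2)$. Thus $\Delta$ has
simple normal crossings.
\end{proof}

The next lemma is a crepant form of a classical argument of Iskovskikh
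\cite{Isk}.

\begin{lemma}\label{lem:switch}
Let $S\to\bP^1$ be a ruling with general fiber $\ell$, such that $Z\cdot\ell=2$.
If the generic fiber of $S'\to\bP^1$ has a rational point, then our pair has a
conic bundle structure with a rational section.
\end{lemma}

\begin{proof}
We may assume that $\alpha\ne0$. The generic fiber of $W_0\to\bP^1$ is a smooth
conic bundle surface over $\bC(t)$, with two singular geometric fibers and no
section. Let $-n<0$ be the least self--intersection of a geometric section.
Since none is rational, at least two sections $s,s'$ attain it. Now
$-(s-s')^2=2n+2s\cdot s'$ is the number of singular fibers in which $s$ and $s'$
meet different components. So $n=1$, the two sections are disjoint, and there is
no third one.

Contracting them gives a form of $\bP^1\times\bP^1$. The given rational point
yields a rational point on its boundary. Projection from this point is a crepant
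map to a form of $\bP^2$, whose boundary is effective and again has a rational
point. The lines through that point give the required structure.
\end{proof}

\subsection{Families}

After further equivariant blowups of nodes, there is a toric model
$\rho:S'\to S_{\rm tor}$ with centers $q_1,\dots,q_r$. Identify $D'$ with the
toric boundary. The tuple $t_0=(q_1,\dots,q_r,\iota|_{D'})$ is a point of a
torus; let $T$ be its hull. We obtain a family $S'_t$ over $T$, with constant
Picard group and boundary $D'$, and automorphisms $\iota_t$ of $D'$. The
relations
\begin{equation}\label{eq:periods}
\iota_t^2=1,\qquad \iota_t^*(A|_{D'})\simeq(\iota^*A)|_{D'}\quad(A\in\Pic S')
\end{equation}
say that certain units equal $1$. They hold at $t_0$, hence on $T$.

The following is an instance of the local Torelli theorem of \cite{GHK2}.

\begin{lemma}
Over a neighborhood $T^\circ$ of $t_0$, the $\iota_t$ extend to an involution of
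the family $S'_t$ which deforms $\iota$. Each component of $B$ extends over
$T^\circ$.
\end{lemma}

\begin{proof}
Contractions of $(-1)$--curves deform, and toric pairs are rigid. So $\rho\iota$
extends to a family of contractions $\rho'_t:S'_t\to S_{\rm tor}$. By
\eqref{eq:periods}, the maps $\rho'_t|_{D'}$ and $\iota_t$ pull back line
bundles from $S_{\rm tor}$ in the same way. They therefore differ by an element
of the torus of $S_{\rm tor}$, and we may assume that they agree. Applying
\eqref{eq:periods} to the exceptional classes, we see that $\rho'_t$ and
$\rho_t$ have the same centers. This gives the extension. Its square acts
trivially on $D'$ and on $\Pic S'$, so it is the identity.

The fixed locus is smooth over $T^\circ$. Two of its components could be
exchanged by monodromy only if they were linearly equivalent and disjoint from
$D'$. They would span a pencil on whose base $\iota$ acts nontrivially. The
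member containing $D'$ would then be a third fixed point of this action, which
is impossible.
\end{proof}

The line bundle $L$ extends over $T$. After an isogeny, the four fixed points of
$\iota_t$ on $D'$ are sections. A line bundle on a chain of rational curves is
determined by its degrees. So, after rescaling $F$ and $h$, the section $F|_D$
extends over $T$ to a section $F_\partial$ of $\Nm(L|_{D'})$ with the same
pattern of zeros. After another isogeny, $h|_{B\cap D}$ extends to a square root
$h_\partial$ of $F_\partial$ at the four points.

The construction of $W_0$ commutes with restriction to $D$. Applied to
$(F_\partial,h_\partial)$, it extends $\psi\inv(D)$ over all of $T$. Glue this
family to $S'_t$ along $D'$, and apply Remark~\ref{rem:intrinsic} to $\Sigma$.
The result is a family $\cD\to T$ with fiber $\Delta$ at $t_0$.

If $\alpha=0$, we obtain a parametrization by taking $P=T^\circ$ and $F=h=1$.
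We now assume that no conic bundle structure has a rational section. Over
$T^\circ$, put
$$Y=B_1+D,\qquad M=\Nm L(-B_0-D_0).$$
The section $F_\partial$ determines a trivialization of $M|_D$. Let $N$ be the
line bundle on $Y$ obtained by gluing $L|_{B_1}$ to $\cO_D$ by means of
$h_\partial$. Then $N^2=M|_Y$. Define a scheme over $T^\circ$ by
$$\cV=\{(F^\circ,h)\in H^0(S_t,M)\times H^0(Y_t,N)\mid
F^\circ|_Y=h^2,\ h|_D=1\}.$$
Our data give a point $p_0\in\cV$, with $\ddiv F^\circ=Z^\circ$. Near $p_0$,
the construction of $W$ gives a family over $\cV$ with boundary
$\cD\times_T\cV$, and its line bundles span $\Pic(W)_\bQ$.

\begin{lemma}\label{lem:smooth}
The morphism $\cV\to T^\circ$ is smooth at $p_0$.
\end{lemma}

\begin{proof}
Let $\Gamma\subset B_1$ be the zero scheme of $h$. It is a finite subscheme of
$Z^\circ$. Over a small extension of the base, $(F^\circ,h)$ lifts locally on
$S$, and the lifts form a torsor under $I_\Gamma\otimes M(-D)$. We must show
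that this sheaf has no $H^1$. Let $I$ be the ideal of $\Gamma$ in $Z^\circ$.
There is an exact sequence
$$0\to\cO_S(-D)\to I_\Gamma\otimes M(-D)\to I\otimes M\to0,$$
and $H^1(\cO_S(-D))=0$. The space $H^1(I\otimes M)$ is dual to
$\Hom(I,\cO(K_S+D)|_{Z^\circ})$.

Let $\xi$ be an element of the latter space, and let $g\in H^0(-2K_S-2D)$ be the
equation of $B$. We claim that the rational function $\xi^2g$ on $Z^\circ$ is
regular. This is clear outside $\Gamma$. Near $\Gamma$ we have $I=(g,h)$ and
$Z^\circ=\{h^2=gf\}$. Since $g,h$ is a regular sequence on $S$, we can write
$\xi=\beta+\gamma h/g$ with $\beta,\gamma$ regular. Then
$\xi^2g=\beta^2g+2\beta\gamma h+\gamma^2f$, which proves the claim.

So $\xi^2g$ is constant on each component of $Z^\circ$. If this constant were
nonzero, the component would split in $S'$. Hence $\xi=0$.
\end{proof}

Let $P$ be an irreducible open neighborhood of $p_0$ in $\cV$, smooth over $T$.
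It remains to prove that its generic fiber is unirational over $k=\oQ(T)$.

\section{Structure of the parameter space}\label{sec:structure}

Choose a point $p_1=(t_1,F_1^\circ,h_1)\in P(\bC)$ over the generic point of
$P$. It defines an embedding $k\subset\bC$. In this section, $S$, $Y$,
$Z^\circ=\ddiv F_1^\circ$ and $Z=Z^\circ+B_0+D_0$ refer to $p_1$.

The surface $S$, the components of $B$ and $D$, and all line bundles on $S$ are
defined over $k$. So is every curve of negative self--intersection. By
generization, $Z$ is reduced, $Z^\circ$ misses $D$ and contains no component of
$B$, and $(K_S+Z)|_Z$ is nef. As before, $|K_S+Z|\ne\emptyset$.

\subsection{An adjoint contraction}

Put $D^+=D+B_0$ and $J=K_S+D^++Z^\circ$. Then $|J|\ne\emptyset$, and
\begin{equation}\label{eq:adjoint}
M-Y\sim K_S+J .
\end{equation}
On a $\bQ$--factorial projective surface with any reduced boundary, the log
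Minimal Model Program runs and a nef log canonical divisor is semiample
\cite{Fuj}. So the program for $J$ gives a contraction $\sigma:S\to\bar S$ such
that $\bar J$ is semiample. Here and below, a bar denotes the image on $\bar S$.
The contraction is defined over $k$.

\begin{lemma}\label{lem:mmp}
The surface $\bar S$ is klt. The exceptional locus of $\sigma$ misses $Z^\circ$,
contains no component of $Z$, and maps into $\bar B_1$. Each connected component
of its intersection with $D$ contains a point of $B_1$.
\end{lemma}

\begin{proof}
We argue by induction on the steps, keeping the same notation on the
intermediate surfaces. We assume also that $(S,D^+)$ is dlt and that the points
where components of $Z$ meet have not been touched.

Let $e$ be the next curve to be contracted. For a component $C$ of $Z$,
adjunction gives $J\cdot C\ge(K_S+Z)\cdot C\ge0$. Thus $e\not\subset Z$. It
follows that $(K_S+D^+)\cdot e<0$, so the dlt property is preserved. Since
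$2(K_S+D^+)\equiv B_0-B_1$, we have $B_1\cdot e>0$. So $e$ maps to a point of
the image divisor of $B_1$.

If $e\not\subset D^+$, then $K_S\cdot e\ge-1$, and hence
$(D^++Z^\circ)\cdot e<1$. So $e$ misses $Z^\circ$, and meets $D^+$ only at
singular points of the surface. If $e\subset D^+$, then $e$ is a component of
$D-D_0$, and by adjunction it contains at most one node of $D^+$. In both cases
the inductive assumptions persist. Moreover, the chain $D$ is contracted
starting from its ends, and an end component with both branch points on $B_0$ is
never contracted. This gives the last assertion.
\end{proof}

Thus $M=\cO(Z^\circ)$ descends to a line bundle $\bar M$ on $\bar S$. We must
also descend $N$, and do so over $k$. Call an exceptional curve $e$ a
\emph{bridge} if it misses $D$ and $Z$, and $\pi\inv(e)$ is a smooth rational
curve, branched over $e$ at two points of $B_1$.

\begin{lemma}\label{lem:bridges}
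Let $\Xi$ be a connected component of the exceptional locus. The union of
$Y\cap\Xi$ and the bridges in $\Xi$ is connected.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:mmp}, it suffices to connect the points of $B_1\cap\Xi$. The
curve $\Xi'=\pi\inv(\Xi)$ is connected and negative definite. For a reduced
connected curve $C\subset\Xi'$ we have $h^1(\cO_C)=h^0(S',C-D')$, which vanishes
unless $C\supset D'$. So every such $C$ not containing $D'$ is a nodal tree of
smooth rational curves.

If $\Xi\not\supset D$, two points of $B_1\cap\Xi$ are therefore joined by a
unique shortest chain in $\Xi'$. If $\Xi\supset D$, each such point is joined to
$D'$ by a unique shortest chain. By uniqueness, the components of the chain are
$\iota$--invariant, and its nodes and end points are fixed. Of two invariant
curves crossing transversally at a fixed point, one lies in $B$. Also, $\Xi$
contains no component of $B_0$.

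So a component of the chain which is not in $B_1$ or $D'$ has both of its fixed
points on $B_1$. Its image $e$ is a smooth rational curve with $B\cdot e=2$,
that is, $(K_S+D)\cdot e=-1$. Since $e^2<0$, we get $D\cdot e=0$. Thus $e$ is a
bridge.
\end{proof}

The section $h_1$ does not vanish on $Y\cap\Xi$. Let
$\bar N\subset\sigma_*N$ be the line bundle on $\bar Y$ which is generated by
$h_1$ at the points $\sigma(\Xi)$, and agrees with $N$ elsewhere. Then
$\bar N^2=\bar M|_{\bar Y}$.

\begin{lemma}
The subsheaf $\bar N$ is defined over $k$.
\end{lemma}

\begin{proof}
Let $\gamma\in\Aut(\bC/k)$, and consider $r=\gamma(h_1)/h_1$ near $Y\cap\Xi$.
Its square $\gamma(F_1^\circ)/F_1^\circ$ is a unit of $\bar S$ at
$\sigma(\Xi)$. Hence $r$ descends to $\bar Y$ as soon as it is constant on
$Y\cap\Xi$. It is constant on each connected component of this projective set.

Let $e$ be a bridge. Since $Z\cdot e=0$, the bundle $L$ is trivial on
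$\pi\inv(e)$. Choose a trivialization $u$ over $k$. On $e$, the sections
$\Nm(u)$ and $F_1^\circ$ are proportional. So the values of $h_1/u$ at the two
branch points differ by a sign. This sign is the same for $\gamma(h_1)$, and
thus $r$ takes equal values at the two points. We conclude by
Lemma~\ref{lem:bridges}.
\end{proof}

\subsection{The quadratic equations}

Let $R\subset H^0(\bar Y,\bar N)$ be the cone of sections whose square extends
to a section of $\bar M$. It is defined over $k$ and contains $h_1$.

\begin{lemma}\label{lem:cone}
There is a $k$--morphism from an affine space to $R$ whose image contains $h_1$.
\end{lemma}

This lemma completes the proof of Theorem~\ref{thm:conic}. Indeed, the
extensions of $h^2$ form a trivial affine bundle over $R$. Pull them back to
$S$, and rescale so that the constant $h|_D$ equals $1$. We obtain a rational
map from an affine space over $k$ to the generic fiber of $\cV\to T^\circ$. Its
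image contains $p_1$, so it dominates the generic fiber of $P$.

\begin{proof}[Proof of Lemma~\ref{lem:cone}]
By \eqref{eq:adjoint}, the obstruction to extending $h^2$ lies in the kernel of
$$H^1(\bar S,K_{\bar S}+\bar J)\to H^1(\bar S,K_{\bar S}+\bar J+\bar Y).$$
If this kernel is zero, then $R$ is a vector space and we are done. This happens
if $\bar J$ is big, by Kawamata--Viehweg vanishing. It also happens if
$\bar J\equiv0$, since then $\bar J\sim0$.

Otherwise, $\bar J$ defines a fibration $\varphi:\bar S\to\bP^1$, with general
fiber $\ell$. Koll\'ar's injectivity theorem \cite[Thm.~10.19]{Kol95} says that
$H^1(K_{\bar S}+\bar J)\to H^1(K_{\bar S}+\bar J+G)$ is injective for every
effective Weil divisor $G$ supported in fibers. So we may assume that
$Y\cdot\ell>0$. Then $K_S\cdot\ell<0$, and $\ell\simeq\bP^1$. The fibration is
defined over $k$. Since $J\cdot\ell=0$ and $(K_S+Z)\cdot\ell\ge0$, we have
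$$Z\cdot\ell=2,\qquad B\cdot\ell=4-2D\cdot\ell .$$

By the same injectivity theorem, the obstruction can be tested on the generic
fiber. Let $A$ be the $k(t)$--vector space of sections of $\bar N$ on the
generic fiber of $\bar Y\to\bP^1$. The obstruction is the sum of the residues of
$h^2$, in $H^1(\ell,\omega_\ell)$. This is a nondegenerate quadratic form $q$ on
$A$, and $R$ consists of the sections with isotropic image in $A$.

We claim that the generic fiber of $S'\to\bP^1$ has no $\bC(t)$--point. A
negative curve on $S'_{t_0}$ is a boundary component, a $(-1)$--curve, or a
curve disjoint from $D'$. All of these deform, by Lemma~\ref{lem:curve} in the
last case. So the class $\ell$ is nef at $t_0$ as well, and defines a ruling
there. A rational point at $t_1$ would give a divisor class of degree one on
$\pi^*\ell$. As this curve has genus at most one, there would be a rational
point at $t_0$ too. By Lemma~\ref{lem:switch}, this contradicts our assumption.

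It follows that $B$ contains no section of $\varphi$. Also $D\cdot\ell\ne1$, by
Tsen's theorem. Since $B_0\cdot\ell\le2$, three cases remain.

\smallskip\noindent\emph{Case 1: $D\cdot\ell=2$.}
The horizontal part of $Y$ lies in $D$, where every section of $N$ is constant.
So the image of $H^0(\bar Y,\bar N)$ in $A$ is spanned by $h_1$, and
$R=H^0(\bar Y,\bar N)$.

\smallskip\noindent\emph{Case 2: $D\cdot\ell=0$ and $B_0\cdot\ell=2$.}
The horizontal part of $B_1$ is an irreducible bisection, with function field
$k(t)(\sqrt\delta)$. The form $q$ has rank two. Over $\bC(t)$, its isotropic
lines are spanned by $h_1$ and $\sqrt\delta\,h_1$.

The genus one fibration on the rational surface $S'$ has no section. So it has
exactly one multiple fiber, which lies over a $k$--point. The bisection is
ramified there. The two isotropic lines are distinguished by the parity of the
order of vanishing at the ramification point, so each is defined over $k$. Hence
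$h_1$ lies in a $k$--linear subspace of $R$.

\smallskip\noindent\emph{Case 3: $D\cdot\ell=B_0\cdot\ell=0$.}
The form $q$ has rank four. On the generic fiber of $S'$, which has genus one,
$L$ has degree two. Its sections $u$ satisfy $(u|_B)^2=\Nm(u)|_B$, so they give
an isotropic plane in $A$. Thus $A=A_1\otimes A_2$ for two planes $A_i$ over
$k(t)$, and the isotropic vectors are the decomposable tensors.

Let $x$ be a closed point of $\bP^1_k$, and let $m$ be the greatest common
divisor of the multiplicities in $\varphi^*x$. Over a neighborhood of $x$ we
have $\bar J\sim r\varphi^*x$ for some $r\in\frac1m\bZ$. For
$s\in\frac1m\bZ$, let $\Lambda_s\subset A$ be the image of the stalk at $x$ of
$$\varphi_*\bigl(\bar N\otimes
\cO(s\varphi^*x)/\cO(s\varphi^*x-\bar Y)\bigr).$$
For a Weil divisor $G$, the $\omega_{\bar Y}$--dual of $\cO(G)/\cO(G-\bar Y)$ is
$\cO(K_{\bar S}+\bar Y-G)/\cO(K_{\bar S}-G)$. By \eqref{eq:adjoint} and duality
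for $\bar Y\to\bP^1$, the lattice dual to $\Lambda_s$ is $\Lambda_{-s-r}$. So the
additive norm
$$v_x(h)=\max\{-s\mid h\in\Lambda_s\}$$
is self--dual up to a constant. Over the completion, such a norm is split by a
hyperbolic basis \cite{BT}. Up to scalars, a hyperbolic basis of
$A_1\otimes A_2$ is a tensor product of bases. Hence there are norms $v_{i,x}$
on $A_i$ with
$$v_x(a_1\otimes a_2)=v_{1,x}(a_1)+v_{2,x}(a_2),$$
and this persists after extending the constants to $\bC$.

For almost all $x$ we can take the norms defined by fixed bases of the $A_i$.
Whenever $m=1$ we can take them integer--valued. If $m>1$, the fiber of $S$ over
$x$ consists of negative curves, so $x$ is a $k$--point. Let $\Pi$ be a nonempty
finite set of $k$--points containing all $x$ with $m>1$.

Write the image of $h_1$ as $a_1\otimes a_2$ over $\bC(t)$. After rescaling the
factors, $v_{1,x}(a_1)=0$ for $x\notin\Pi$. Put $c_x=v_{1,x}(a_1)$. The
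conditions $v_{1,x}\ge c_x$ for all $x$, and $v_{2,x}\ge-c_x$ for all $x$,
define finite--dimensional $k$--subspaces $U_1\subset A_1$ and
$U_2\subset A_2$. We have $a_i\in U_i\otimes_k\bC$.

The tensor product maps $U_1\times U_2$ to isotropic sections of
$\varphi_*\bar N$ modulo torsion. Lift these sections by a $k$--linear splitting,
and add an arbitrary torsion section. This gives the required morphism to $R$.
\end{proof}

\section{Quartic threefolds}\label{sec:quartic}

A smooth quartic threefold has no conic bundle structure. However, its hyperplane
sections are also anticanonical divisors in $\bP^3$, and this allows us to
transfer a parametrization.

\begin{theorem}\label{thm:quartic}
Let $(X,E)$ be a maximal pair such that $X$ is smooth and birational to a smooth
quartic threefold $V$. Then $(X,E)$ is crepant birational to a parametrized good
pair.
\end{theorem}

\begin{proof}
The only Mori fiber space birational to $V$ is $V$ itself \cite{IM,Cor}. So the
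Minimal Model Program gives a crepant birational map from $(X,E)$ to a pair
$(V,S)$, where
$$V=\{\Phi(x_1,\dots,x_4)+x_0\Psi=0\},\qquad S=V\cap\{x_0=0\}.$$
For $c\in\bA^4$, consider the projection
$$\rho_c:V\dashrightarrow\bP^3,\qquad
x\mapsto(x_1+c_1x_0:\dots:x_4+c_4x_0).$$
It restricts to the identity on $S$. Near a point of $S$ where
$\Psi\ne\sum c_i\,\partial\Phi/\partial x_i$, it is \'etale and
$\rho_c\inv(S)=S$. As $V$ is smooth, for each point of $S$ these $c$ form a
nonempty Zariski open set.

In particular, $(\bP^3,S)$ is a maximal Calabi--Yau pair. The surface $S$ is
singular, and projection from a singular point is a conic bundle structure. By
Theorems~\ref{thm:conic} and \ref{thm:dominate}, there is a parametrized good
pair $(W,\Delta)$ with a crepant morphism to $\bP^3$. By
Lemma~\ref{lem:contract}, this morphism extends to a family of projective spaces.
That family has a section, so after shrinking $P$ we get
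$\mu:\cW\to\bP^3\times P$. The image of the boundary is a family $\cS$ of quartic
surfaces $\{\Phi_p=0\}$, and $\mu$ is an isomorphism outside $\cS$.

Replace $P$ by its product with the space of cubic forms $\Psi$, and shrink it.
The equation $\Phi_p+x_0\Psi=0$ defines a family $V_P$ of smooth quartics
containing $\cS$. Cover $\cS$ by open subsets of $V_P$ on each of which some
$\rho_c$, with $c$ algebraic, has the properties above. Pull back $\cW$ to these
subsets. We claim that the pullbacks agree on overlaps, compatibly with the
identifications of their boundaries with $\cD\times_TP$.

This can be checked analytically near a point of $\cS$. Join two admissible
values of $c$ by a path $c(s)$ of admissible values. The germs
$\rho_{c(s)}\rho_{c(0)}\inv$ are automorphisms of $\bP^3\times P$ over $P$ which
fix $\cS$ pointwise. So they are the flow of a time--dependent vertical vector
field vanishing on $\cS$. Its contraction with $\Omega$ is a holomorphic relative
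$2$--form, which we pull back to $\cW$. Since $\mu$ is crepant, the pullback is
the contraction of $\Omega$ with a vector field which is holomorphic on the
smooth locus of $\cW\to P$ and vanishes on the boundary. This vector field
extends to $\cW$ by normality. Its flow lifts the given one and fixes the
boundary pointwise. The claim follows.

Gluing the pullbacks to $V_P\setminus\cS$, we obtain a family of crepant models
of the quartics with boundary $\cD\times_TP$. The flows preserve every
exceptional divisor, so these divisors glue as well. A $\mu$--ample exceptional
divisor shows that the new family is projective. The class group of its fiber at
the base point is generated by the hyperplane class and the exceptional divisors.
Hence this fiber is $\bQ$--factorial, and its rational Picard group is spanned by
line bundles on the family. \'Etale locally, it is smooth or isomorphic to $W$.
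So it is a parametrized good pair, crepant birational to $(V,S)$.
\end{proof}

\begin{remark}
By Corollary~\ref{cor:moduli}, the full unirationality conjecture in dimension
three would follow from the existence of one parametrized good model for each of
the remaining maximal pairs on del Pezzo fibrations and on terminal Fano
threefolds of Picard rank one. We have not been able to construct these models.
\end{remark}

\end{document}
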